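\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the classification of two-dimensional surface basic sets on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\B$ be a two-dimensional basic set of an $A$-diffeomorphism $f:M^3\to M^3$ that lies in a topologically embedded closed surface. We give a short proof of the theorem of Grines, Medvedev and Zhuzhoma that, for some $k\ge1$:

1) $\B$ fills its supporting surface, which consists of $k$ disjoint tame tori;

2) on each torus, $f^k$ is conjugate to a hyperbolic automorphism.

Counting intersections of leaves gives a flat metric on $\B$, in which $f$ is automatically affine. Tameness is read off from a flow box.
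\end{abstract}

\section{Introduction}

Hyperbolicity strongly restricts both the topology of an invariant set and the dynamics it carries. The model result is the theorem of Franks \cite{Franks} and Newhouse \cite{Newhouse}, by which a codimension one Anosov diffeomorphism is a linear map of a torus in suitable continuous coordinates. Grines, Medvedev and Zhuzhoma \cite{GMZ} found an analogue for basic sets lying on surfaces in 3-manifolds. This note gives a short proof of their result.

We use the terminology of \cite{Bowen75,KH}. Let $f$ be a $C^1$ diffeomorphism of a closed 3-manifold $M^3$. It is an {\it $A$-diffeomorphism} when its non-wandering set is hyperbolic and is the closure of the set of periodic points. This set then splits into finitely many disjoint compact transitive invariant pieces, the {\it basic sets}. We write $E^s\oplus E^u$ for the hyperbolic splitting, and $W^s(x)$, $W^u(x)$ for the stable and unstable manifolds of a point $x$.

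\begin{defi}
A {\it supporting surface} of a basic set $\B$ is an $f$-invariant closed surface $M^2_\B\supset\B$, topologically embedded in $M^3$, every component of which meets $\B$. If one exists, $\B$ is a {\it surface basic set}.
\end{defi}

The condition on components is implicit in \cite{GMZ}. It costs nothing, since components that miss $\B$ can be discarded, and the equality $\B=M^2_\B$ clearly requires it.

A two-dimensional surface basic set may be nowhere differentiable \cite{KMY}, so its embedding has to be described topologically. A surface $S\subset M^3$ is {\it tame}, or {\it locally flat}, if each of its points has a neighborhood $U$ in $M^3$ with $(U,U\cap S)$ homeomorphic to $(\R^3,\R^2\times\{0\})$. The two statements of \cite{GMZ} are as follows.

\begin{thm}\label{tori}
Let $\B$ be a surface basic set of topological dimension two of an $A$-diffeomorphism $f:M^3\to M^3$. Then $\B=M^2_\B$, and the components $M^2_1,\dots,M^2_k$ of this surface are tame 2-tori.
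\end{thm}

\begin{thm}\label{anosov}
In this situation $f^k$ preserves each $M^2_i$, and $f^k|_{M^2_i}$ is topologically conjugate to a hyperbolic automorphism of $T^2$.
\end{thm}

The proof in \cite{GMZ} relies on Plykin's theorems on codimension one basic sets, Kneser's theorem on foliations of the Klein bottle, the classification of transitive 2-webs \cite{AGK}, and Franks's semiconjugacy, which must then be shown to be injective. Tameness is obtained there by building a 3-ball on each side of the surface. Later Brown \cite{Brown} classified all two-dimensional basic sets in 3-manifolds up to conjugacy, using the Ruelle--Sullivan measures \cite{RS} and toral solenoids. His result is more general than Theorem \ref{anosov}, but does not assert tameness. Once $\B$ is known to be a surface, the conjugacy can also be deduced from the classification of expansive surface homeomorphisms \cite{Hiraide90,Lewowicz}.

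None of these results is used below. From dynamics we need only the textbook facts (A)--(C) of Section 2. We measure arcs of one invariant foliation by counting their intersections with a leaf of the other. This makes $\B$ a flat surface, hence a union of tori, and Cauchy's functional equation then shows that $f^k$ is affine. For tameness, a partition of unity extends the one-dimensional invariant direction to a uniquely integrable vector field. Its flow reduces the question to an arc in the plane.

Several ingredients come from earlier work. Lemma \ref{surface} starts as in \cite{GMZ}, by projecting a disc to the factors of a product neighborhood. The idea of building the universal cover from holonomy invariant measures is taken from Hiraide's proof of the Franks--Newhouse theorem \cite{Hiraide01}; see also \cite{BD,Brown}. These works use measures that are scaled by $f$, a property we do not have to arrange. The counting in Lemma \ref{length} is the one-dimensional case of Plante's averaging construction \cite{Plante}. Lemma \ref{flat} is a version of the 2-web theorem of \cite{AGK}, proved here without knowing in advance that the surface is a torus. Extending unstable leaves to a neighborhood, as in Lemma \ref{tame}, is in the spirit of the tubular families of Palis and Smale \cite{PS}.

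\section{Proof of theorem \ref{tori}}

The theorem is the combination of Lemmas \ref{surface}, \ref{flat} and \ref{tame}. Lemma \ref{length} supplies the coordinates for Lemma \ref{flat}.

Fix an adapted Riemannian metric and a small $\eps>0$. For $x\in\B$, the set $W^s_\eps(x)$ of points whose forward orbits stay $\eps$-close to that of $x$ is an embedded $C^1$ disc, tangent to $E^s_x$ at $x$, and the diameters of its forward images tend to zero. The same holds for $W^u_\eps(x)$ with time reversed. The following facts hold for every basic set \cite{Bowen71}, \cite[Ch.~3]{Bowen75}, \cite[\S6.4, Ch.~18]{KH}.

\medskip
(A) {\it Local product structure.} The set $\B$ is covered by relatively open sets $V$, each identified homeomorphically with a product $P\times Q$ so that, for $y=(p,q)\in V$,
$$V\cap W^u_\eps(y)=P\times\{q\},\qquad V\cap W^s_\eps(y)=\{p\}\times Q .$$
We call $V$ a {\it box}, and these sets its {\it $u$-slices} and {\it $s$-slices}. A product of open subsets of $P$ and $Q$ is again a box. Near any point, $f$ carries slices homeomorphically to slices of the same kind. If $x,y\in\B$ and $y\in W^s(x)$, then for large $n$ the points $f^n(x)$, $f^n(y)$ lie on one $s$-slice of a box, which can be taken from any given cover by boxes. The symmetric statement holds for $W^u$.

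\smallskip
(B) {\it Spectral decomposition.} The set $\B$ is a disjoint union of closed sets $\B_1,\dots,\B_k$, cyclically permuted by $f$. For every $x\in\B_i$, both $\B\cap W^s(x)$ and $\B\cap W^u(x)$ are dense subsets of $\B_i$.

\smallskip
(C) {\it Isolation and cones.} There is a compact neighborhood $N$ of $\B$ such that every point whose backward orbit stays in $N$ lies in $W^u(x)$ for some $x\in\B$. It carries a continuous field of closed cones $C_x\neq\{0\}$ with $\|df(v)\|\ge\|v\|$ for $v\in C_x$, and $df(C_x)\subset C_{f(x)}$ whenever $x,f(x)\in N$. For $x\in\B$ we have $E^u_x\subset C_x$ and $E^s_x\cap C_x=\{0\}$.

\begin{lm}\label{surface}
The set $\B$ is covered by boxes whose factors are open intervals. It equals $M^2_\B$, and its components are the $\B_i$. The slices define two foliations of $\B_i$, all of whose leaves are dense lines.
\end{lm}

{\it Proof.} A two-dimensional subset of a surface has interior points \cite[Theorem IV.3]{HW}. So some box $P\times Q$ contains an open disc $D$ of $M^2_\B$. There are infinitely many periodic points in $D$, and at most one on any slice. Hence the projections of $D$ to $P$ and $Q$ are path connected metric spaces with more than one point. They therefore contain open arcs $\alpha$ and $\beta$. By invariance of domain $\alpha\times\beta$ is open in $M^2_\B$, and so it is a box.

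Call $y\in\B$ {\it regular} if it has a neighborhood in $\B\cap W^u_\eps(y)$ homeomorphic to $\R$. This property is $f$-invariant, is constant along $s$-slices, and holds on $\alpha\times\beta$. Let $x\in\B$. By (B), the stable manifold of some iterate $x'$ of $x$ contains a point $y\in\alpha\times\beta$. For large $n$, the points $f^n(x')$ and $f^n(y)$ lie on one $s$-slice. Thus $x$ is regular. The same argument applies with $s$ and $u$ exchanged, so every point has a box whose factors are open intervals. From now on we use only such boxes.

It follows that $\B$ is a closed surface. By invariance of domain it is open in $M^2_\B$. It is also closed and meets every component, so $\B=M^2_\B$.

The slices are the plaques of two $f$-invariant continuous foliations, which we call stable and unstable. Any two points of $\B\cap W^s(x)$ have iterates on one $s$-slice, so this set is a single stable leaf. Likewise $\B\cap W^u(x)$ is a single unstable leaf. By (B) every leaf in $\B_i$ is dense there, and so $\B_i$ is connected. A compact leaf would be the whole surface $\B_i$, which is absurd. Hence all leaves are lines. $\Box$

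\medskip
Fix a component $S=M^2_i=\B_i$. A {\it $u$-arc} is a nondegenerate compact interval of an unstable leaf of $S$. Two $u$-arcs are {\it parallel} if they have the form $I\times\{q\}$ and $I\times\{q'\}$ in one box. They are {\it equivalent} if they are joined by a finite chain of parallel pairs. The same terms apply to $s$-arcs.

\begin{lm}\label{length}
One can assign to every $u$-arc $J$ a length $\ell(J)\in(0,\infty)$ that is additive under subdivision, continuous in the endpoints of $J$, and equal on parallel arcs. The same is true for $s$-arcs.
\end{lm}

{\it Proof.} Every stable leaf is dense, so it meets the interior of every $u$-arc at infinitely many points. If $x$ and $y$ lie on one stable leaf, we can join them by a finite chain of $s$-slices and slide a small $u$-arc around $x$ along this chain. The result is an equivalent $u$-arc around $y$, as small as we wish. Together these remarks give:

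\smallskip
$(*)$ {\it For any $x\in S$, any $u$-arc $J$ and any $m\ge1$, some $u$-arc with $x$ in its interior is equivalent to each of $m$ disjoint subarcs of $J$.}
\smallskip

Exhaust one stable leaf by $s$-arcs $L_1\subset L_2\subset\cdots$, and let $\nu_n(J)$ be the number of points of $J\cap L_n$. This number is finite, because the intersection is compact and, as one sees in a box, discrete. Moreover $\nu_n(J)\to\infty$. Fix a $u$-arc $J_0$ and a nonprincipal ultrafilter $\omega$ on $\mathbb{N}$, and put
$$\ell(J)=\lim_{n\to\omega}\frac{\nu_n(J)}{\nu_n(J_0)}\in[0,\infty].$$
Bounded errors in the numerator do not affect the limit. Hence $\ell$ is additive under subdivision. It is also monotone and finitely subadditive, and $\ell(J_0)=1$.

Let $J=I\times\{q\}$ and $J'=I\times\{q'\}$ be parallel. At most two of the disjoint segments $\{p\}\times[q,q']$, $p\in I$, contain an endpoint of $L_n$. Each of the others lies in $L_n$ or misses it. So $|\nu_n(J)-\nu_n(J')|\le2$, and equivalent arcs have equal lengths.

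By $(*)$ with $J=J_0$, every point is interior to a $u$-arc of length at most $1/m$, for every $m$. This gives finiteness, by compactness, and also continuity in the endpoints. Finally, suppose $\ell(J)=0$. By $(*)$ with $m=1$, finitely many arcs of length zero cover $J_0$. This contradicts $\ell(J_0)=1$. $\Box$

\begin{lm}\label{flat}
There are a lattice $\Gamma\subset\R^2$ and a homeomorphism $S\cong\R^2/\Gamma$ under which the unstable leaves are the images of horizontal lines and the stable leaves are the images of vertical lines. In particular, $S$ is a torus.
\end{lm}

{\it Proof.} In a box $P\times Q$, parametrize $P$ and $Q$ by the signed lengths $\xi$ and $\eta$ of Lemma \ref{length}, measured from a base point. Then $(\xi,\eta)$ is a chart. Since parallel arcs have equal lengths, $\ell$ agrees with Euclidean length on every slice. A change of charts therefore takes short horizontal and vertical segments to segments of the same direction and length. Locally it has the form
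\begin{equation}\label{iso}
(\xi,\eta)\mapsto(\pm\xi+a,\ \pm\eta+b).
\end{equation}
Thus $d\xi^2+d\eta^2$ is a flat metric on $S$, and the two foliations are tangent to orthogonal parallel line fields. As $S$ is compact, the metric is complete, and its universal cover is the Euclidean plane. Choose Cartesian coordinates there so that the lifted unstable leaves are horizontal and the lifted stable leaves are vertical. All deck transformations then have the form (\ref{iso}).

Suppose a deck transformation has a minus sign in (\ref{iso}). Then it preserves one of the lines $\xi=a/2$, $\eta=b/2$. Having no fixed point, it acts on this line as a nonzero translation. The line then projects to a compact leaf, contrary to Lemma \ref{surface}. So the deck group $\Gamma$ consists of translations. It is discrete and cocompact, hence a lattice. $\Box$

\begin{lm}\label{tame}
The surface $\B$ is tame.
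\end{lm}

{\it Proof.} Both kinds of slices are intervals, so neither $E^s$ nor $E^u$ is zero. Replacing $f$ by $f^{-1}$ if necessary, assume $\dim E^u=1$. For $x\in\B$, the set $\B\cap W^u(x)$ is closed in the line $W^u(x)$. It is also open there, being a union of slices. So $W^u(x)\subset\B$. For $x\in N$ put
$$n(x)=\sup\{n:\ x,f^{-1}(x),\dots,f^{-n}(x)\in N\}.$$
By (C), $n(x)$ is finite off $\B$. It is upper semicontinuous because $N$ is closed, and it tends to infinity as $x$ approaches $\B$.

Fix $z\in\B$. On a small open neighborhood $U\subset N$ of $z$, take $C^1$ coordinates $(w,t)\in\R^2\times\R$ centered at $z$, in which $W^s_\eps(z)$ is given by $t=0$. Since $C_z\cap E^s_z=\{0\}$, after shrinking $U$ there is a constant $K$ with $\|v\|<K|dt(v)|$ for all $x\in U$ and all nonzero $v\in C_x$. Call a vector $v$ at $x\in U$ {\it admissible} if
$$dt(v)=1\quad\text{and}\quad\|df^{-j}(v)\|<K\ \text{ for all integers }0\le j\le n(x).$$

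{\it Step 1. There is a continuous admissible vector field $X$ on $U$ that is smooth, in the chosen coordinates, off $\B$.}

Let $x\in U\setminus\B$. Take a nonzero vector in the cone at $f^{-n(x)}(x)$, push it forward to $x$, and rescale it so that $dt=1$. By (C) the result is admissible. The constant field with this value is admissible near $x$, because $n$ is upper semicontinuous and only finitely many strict inequalities are involved. The admissible vectors at any point form a convex set. So a partition of unity gives a smooth admissible field $X$ on $U\setminus\B$.

For $x\in U\cap\B$, let $X(x)$ be the vector of $E^u_x$ with $dt=1$. It too is admissible. Suppose $x_m\to x\in U\cap\B$. The vectors $X(x_m)$ are bounded and $n(x_m)\to\infty$. So any limit $v$ of these vectors satisfies $dt(v)=1$ and $\|df^{-j}(v)\|\le K$ for all $j\ge0$. This forces $v\in E^u_x$, that is, $v=X(x)$. Hence $X$ is continuous.

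\smallskip
{\it Step 2. The field $X$ is uniquely integrable, and a trajectory that meets $\B$ stays in $\B$.}

Choose $0<r<\eps$ so that $N$ contains the $r$-neighborhood of $\B$. Let $\Lambda\ge1$ be a Lipschitz constant of $f^{-1}$, and choose $\delta>0$ with $\Lambda K\delta<r$. Let $c$ be an integral curve of $X$, defined on $[0,\delta']$ or $[-\delta',0]$ with $\delta'\le\delta$, such that $c(0)=x\in\B$.

Suppose the curves $c,f^{-1}c,\dots,f^{-j}c$ lie in $N$. By admissibility, $f^{-j}c$ has length at most $K\delta$. Then $f^{-j-1}c$ has length less than $r$ and has an endpoint in $\B$, so it lies in $N$ too. By induction, all the curves $f^{-j}c$ have length less than $\eps$. This means that $c\subset W^u_\eps(x)\subset\B$.

Now $t$ is a local coordinate on the arc $W^u_\eps(x)$ near $x$, and $t(c(\tau))=t(x)+\tau$. So $c(\tau)$ is uniquely determined for small $\tau$. At points outside $\B$, local uniqueness follows from smoothness. Finally, the set of times at which a trajectory lies in $\B$ is closed, and we have just shown that it is open.

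\smallskip
{\it Step 3. The flow box.}

A continuous uniquely integrable vector field generates a continuous local flow $\varphi_\tau$ \cite[Ch.~V, Theorem 2.1]{Hartman}. Since $dt(X)=1$, the map $(w,\tau)\mapsto\varphi_\tau(w,0)$ is a homeomorphism from a neighborhood of the origin onto a neighborhood of $z$. Its inverse is $x\mapsto(\varphi_{-t(x)}(x),t(x))$. By Step 2, in these new coordinates $\B$ is locally $\gamma\times\R$, where $\gamma=\B\cap\{t=0\}$.

Near $z$ the set $\gamma$ is the $s$-slice through $z$. So it agrees near $z$ with a compact arc in the plane having $z$ as an interior point. By the Schoenflies theorem, every compact arc in the plane is carried to a straight segment by a homeomorphism of the plane \cite[Ch.~10]{Moise}. The product of this homeomorphism with the identity of $\R$ flattens $\B$ near $z$. $\Box$

\section{Proof of theorem \ref{anosov}}

By (B) and Lemma \ref{surface}, $f^k$ preserves $S=M^2_i$. Identify $S$ with $\R^2/\Gamma$ by Lemma \ref{flat}, and let $G:\R^2\to\R^2$ be a lift of $g=f^k|_S$. The theorem comes down to the following lemma.

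\begin{lm}\label{affine}
We have $G(\xi,\eta)=(\lambda\xi+a,\ \mu\eta+b)$ with $|\mu|<1<|\lambda|$.
\end{lm}

{\it Proof.} Since $G$ preserves the horizontal and vertical foliations, $G(\xi,\eta)=(G_1(\xi),G_2(\eta))$. For $e\in\Gamma$, the difference $G(x+e)-G(x)$ is continuous in $x$ and takes values in $\Gamma$, so it is constant. Hence
$$G_1(\xi+\tau)-G_1(\xi)=G_1(\tau)-G_1(0)$$
for all $\xi\in\R$ and all $\tau$ in the projection of $\Gamma$ to the horizontal axis. This projection is dense in $\R$, because the stable leaf through the origin is dense in $S$. By continuity the identity holds for all $\tau$. Thus $G_1-G_1(0)$ is continuous and additive, hence linear. The same argument applies to $G_2$.

Let $J$ be a short $s$-arc. The diameter of $g^n(J)$ tends to zero as $n\to+\infty$, and therefore so does the diameter $|\mu|^n\ell(J)$ of its connected lifts to $\R^2$. So $|\mu|<1$. Applying $g^{-n}$ to a short $u$-arc gives $|\lambda|>1$. $\Box$

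\medskip
By Lemma \ref{affine}, $G$ has a fixed point. Move the origin there. Then $G$ is linear, and $G(\Gamma)=\Gamma$ because $G$ lifts a homeomorphism of $\R^2/\Gamma$. In a basis of $\Gamma$, it is a matrix in $GL(2,\mathbb{Z})$ with eigenvalues $\lambda$ and $\mu$. So $f^k|_{M^2_i}$ is conjugate to a hyperbolic automorphism of $T^2$. $\Box$

\end{document}
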